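\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bM}{\mathbf m}
\DeclareMathOperator{\mult}{mult}

\title{Frenkel's bound on root multiplicities in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a symmetric Kac--Moody algebra of rank $r$, and $\al$ a root of norm $2-2d<0$. Frenkel proposed the number of partitions of $d$ in $r-2$ colors as an upper bound for the multiplicity of $\al$; this is known to fail for $E_{10}$. By branching to the long type $A$ strings of the Dynkin diagram, we prove the bound for every symmetric Cartan matrix whenever $r\geq 100d^3$, and we find all the roots in this range which attain it.

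We also prove that root multiplicities are eventually polynomial in the lengths of such strings, of total degree at most $d$. This extends a theorem of Webster on weight multiplicities.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a finite graph with $r$ vertices, with multiple edges allowed but no loops. Let $\g$ be the Kac--Moody algebra whose Cartan matrix is $2I$ minus the adjacency matrix of $X$. This matrix defines a form on the root lattice $R$, and for $\beta\in R$ we put
\[
\mult\beta=\dim\g_\beta,\qquad d(\beta)=1-\tfrac12(\beta,\beta).
\]
Real roots have $d=0$ and imaginary roots have $d\geq1$. A basic question is how large a root multiplicity can be, given $r$ and $d$.

Write $p_r(d)$ for the coefficient of $t^d$ in $\prod_{k\geq1}(1-t^k)^{-r}$, which counts partitions of $d$ in $r$ colors. Frenkel \cite{Fre85} deduced from the no-ghost theorem that
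\begin{equation}\label{F}
\mult\al\leq p_{r-2}(d(\al))
\end{equation}
when $R$ has signature $(25,1)$, and conjectured the same inequality for hyperbolic algebras of other ranks. Kac, Moody and Wakimoto \cite{KMW88} disproved this: $E_{10}$ has a root with $d=4$ and multiplicity $727$, while $p_8(4)=726$. The problem of finding where \eqref{F} does hold has remained open. In Lorentzian signature, Borcherds \cite{Bor86} proved the bound $p_{r-1}(d)-p_{r-1}(d-1)$, which is weaker than \eqref{F} for every $d\geq2$. Niemann \cite{Nie02} found sharper bounds for particular algebras of small rank. Low level multiplicities in various infinite series were computed in \cite{BKM93,KM94,HM02}, where polynomial dependence on the rank appears.

For weight multiplicities, polynomial dependence on the rank was studied in \cite{BKLS99}, and proved for general diagrams by Webster \cite{Web06}. Call a full subgraph $X_0=X_1\sqcup\dots\sqcup X_s$ \emph{elastic} if its components are paths, and each of its vertices has exactly two neighbors in $X$, joined to it by single edges. Let $\fl$ be the semisimple subalgebra attached to $X_0$, and $\mathfrak h$ the Cartan subalgebra of $\g$. Using quiver varieties, Webster proved the following \cite[Theorem 4.1, Corollary 4.3]{Web06}.

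\begin{thm}[Webster]\label{webster}
Let $\Lambda$ be a dominant integral weight vanishing on the coroots of $X_0$. Suppose that the coefficients of $\beta\in R$ on $X_0$ are at most $c$, and are constant on the part of each $X_b$ lying more than $c$ edges from its ends. If the paths are long enough in terms of $c$, then the multiplicity in $V(\Lambda)$ of the simple $(\fl+\mathfrak h)$-module of highest weight $\Lambda-\beta$ is unchanged when a vertex carrying the same constant is inserted in the middle of $X_b$.
\end{thm}

So all the growth of a weight multiplicity comes from the weight spaces of finitely many $\fl$-modules, and these have polynomial dimension \cite[\S5]{Web06}.

We apply this idea to Frenkel's problem. No strings are given in advance, but a root for which $d$ is small compared with $r$ forces the diagram to contain them. Branching to these strings shows that \eqref{F} holds to leading order in their lengths. The inequality itself is decided at the next order, which turns out to be controlled by the affine subdiagrams of $X$.

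\subsection{Summary of results}

Two series of diagrams play a special role. Take the root system $A_N\subset\Z^{N+1}$ or $D_N\subset\Z^N$ in its standard coordinates $\ep_a$, with simple roots $\al_1=\ep_1-\ep_2,\dots,\al_N$ and highest root $\theta$. Add the affine vertex $0$, put $\delta=\al_0+\theta$, and join one more vertex $-1$ to $0$ by a single edge. We call the resulting diagrams $A_N^{++}$ and $D_N^{++}$ \emph{overextended}. They have $r=N+2$, and we only consider $N\geq9$.

If $X_0\subset X$ is elastic, let $X(\bM)$ be obtained by adding $m_b$ vertices to $X_b$. An element $\al\in R$ whose coefficients are constant on each $X_b$ extends to an element $\al(\bM)$ with the same constants, and $d(\al(\bM))=d(\al)$.

\begin{thm}\label{main}
Let $X$ be any finite graph without loops.
\begin{enumerate}
\item If $\al$ is a root with $d=d(\al)\geq2$ and $r\geq100d^3$, then
\[
\mult\al\leq p_{r-2}(d).
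\]
Equality holds exactly when $X$ is overextended and $\pm\al$ is conjugate under the Weyl group to $\al_{-1}+d\delta$, or when $X=D_N^{++}$, $d=3$ and $\pm\al$ is conjugate to
\[
\xi=2\al_{-1}+4\delta-2\ep_1.
\]
\item If $X_0$ is elastic, and $\al\neq0$ has non-negative coefficients which are constant on each $X_b$, then for all sufficiently large $m_1,\dots,m_s$, the multiplicity of $\al(\bM)$ is a polynomial in $\bM$ of total degree at most $d(\al)$.
\end{enumerate}
\end{thm}

Part (1) needs no hypothesis on the signature. It determines the largest multiplicity of a root of given norm in large rank, and it shows that each negative norm admits only finitely many counterexamples to \eqref{F} with full support (Corollary \ref{finite}). Part (2) implies that finitely many polynomials give all the root multiplicities of a given negative norm, in all symmetric Kac--Moody algebras at once (Corollary \ref{finitepoly}).

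The theorem does not settle \eqref{F} for all the roots of a fixed algebra. In particular, it says nothing about the rank $3$ algebra of Feingold and Frenkel \cite{FF83}. We do not know whether the hypothesis $r\geq100d^3$ can be replaced by a lower bound on $r$ alone.

Section \ref{sec:roots} locates the strings and treats the overextended diagrams. Section \ref{sec:branch} collects what we need about mixed tensors and lattice vertex algebras. The two parts of Theorem \ref{main} are proved in Sections \ref{sec:bound} and \ref{sec:poly}.

\section{Reduced roots}\label{sec:roots}

For $\al=\sum v_i\al_i$, put $\kappa_i=-(\al,\al_i)$. Then
\begin{equation}\label{defect}
\sum_i v_i\kappa_i=2d(\al)-2.
\end{equation}
A positive root is \textbf{reduced} if all $\kappa_i\geq0$, and \textbf{sincere} if all $v_i>0$. Up to sign, every imaginary root is conjugate to a reduced one. The support of a root is connected, and its multiplicity may be computed in the algebra of its support. For these facts, see \cite[Chapters 1 and 5]{Kac90}.

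\begin{lem}\label{strings}
Let $\al$ be reduced and sincere with $d=d(\al)\geq2$, and let $T=\{i\mid\kappa_i>0\}$. Then $\sum_{i\in T}v_i\leq2d-2$, and at most $6(d-1)$ edges meet $T$. The graph $X\setminus T$ has at most $6(d-1)$ components, all of finite type.
\end{lem}

\begin{proof}
By \eqref{defect}, the set $T$ is non-empty and the first claim holds. The sum of $v_j$ over the edges $ij$ at a vertex $i\in T$ is $2v_i+\kappa_i\leq3v_i\kappa_i$. Since every $v_j\geq1$, at most $3(2d-2)$ edges meet $T$.

Each component of $X\setminus T$ meets one of these edges, because $X$ is connected. Its Cartan matrix sends the restriction of $(v_i)$, a positive vector, to a non-zero vector with non-negative entries. It is therefore of finite type \cite[Theorem 4.3]{Kac90}.
\end{proof}

\begin{lem}\label{null}
Suppose that $X$ is connected and not affine, and that $r\geq11$. If $d(\eta)=1$ and $\eta\neq0$, then $\mult\eta\leq r-2$. If equality holds and $(\eta,\rho)=1$ for some $\rho\in R$, then $X$ is overextended.
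\end{lem}

\begin{proof}
We may assume that $\eta$ is a root. It is then conjugate to a multiple of the null root $\delta_Y$ of an affine full subgraph $Y\subsetneq X$, and its multiplicity is $|Y|-1$ \cite[Proposition 5.7, Corollary 7.4]{Kac90}. This proves the inequality.

In the case of equality, $Y$ omits a single vertex $j$, so $(\delta_Y,R)=(\delta_Y,\al_j)\Z$. The existence of $\rho$ forces $(\delta_Y,\al_j)=-1$. Thus $j$ meets a single edge, whose other end has coefficient $1$ in $\delta_Y$. As $|Y|\geq10$, the graph $Y$ has affine type $A$ or $D$, and its automorphisms permute such vertices transitively.
\end{proof}

\subsection{The case of overextended diagrams}

We first compute the multiplicities which give equality in Theorem \ref{main}. The first of them is well known.

\begin{prop}\label{equality}
In an overextended diagram, $\mult(\al_{-1}+d\delta)=p_N(d)$. In $D_N^{++}$, we have $d(\xi)=3$ and $\mult\xi=p_N(3)$.
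\end{prop}

\begin{proof}
We use a standard consequence of the Serre presentation (see \cite{FF83,KMW88}). Grade the negative part of $\g$ by the coefficient of one simple root $\al_j$. Degree one is the simple module for $X\setminus\{j\}$ generated by $f_j$. Degree two is its exterior square, modulo the submodule generated by the Serre elements which are quadratic in $f_j$.

For $j=-1$, degree one is the basic representation of the affine algebra, and the first formula is \cite[Proposition 12.13]{Kac90}.

For $\xi$, take $j=1$. The graph $X\setminus\{1\}$ is $D_M$ with $M=N+1$, and $j$ is attached to its third vertex. So degree one is $\bigwedge^3E$, where $E=\C^{2M}$. The root $\xi$ has norm $-4$ and degree two, and is orthogonal to the roots of $D_M$. We therefore need the zero weight space of
\[
\textstyle\bigwedge^2\bigl(\bigwedge^3E\bigr)\big/E_{[2,2,1,1]},
\]
where $E_{[\lambda]}$ is the simple orthogonal module labeled by $\lambda$. In terms of Schur functors, $\bigwedge^2(\bigwedge^3E)=\bigwedge^6E\oplus S_{(2,2,1,1)}E$. Littlewood's restriction rule \cite[\S25.3]{FH91} gives $S_{(2,2,1,1)}E\cong E_{[2,2,1,1]}\oplus S_{(2,1,1)}E$. The quotient thus has the character of $\bigwedge^6E+E\otimes\bigwedge^3E-\bigwedge^4E$. Its zero weight space has dimension
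\[
\binom M3+2M(M-1)-\binom M2=\frac{N(N+1)(N+8)}6=p_N(3).\qedhere
\]
\end{proof}

Any element of $R$ can be written as $\al=\ell\al_{-1}+k\delta-\mu$, with $\mu$ in the finite root lattice. Then
\begin{equation}\label{dformula}
d(\al)=1+\ell(k-\ell)-\tfrac12(\mu,\mu).
\end{equation}
A positive root $\al$ is reduced exactly when $k\geq2\ell$, the weight $\mu$ is dominant, and $(\mu,\theta)\leq\ell$.

\begin{prop}\label{notroot}
Let $X$ be overextended, and let $\al=\ell\al_{-1}+k\delta-\mu$ be reduced and sincere, with $d=d(\al)\geq2$ and $r\geq34d^2$. Then $\mu$ has at least $r-32d^2$ zero coordinates, and they are consecutive.

Let $\gamma$ have entries $1$ in $d$ of these coordinates, $-1$ in $d$ others, and $0$ elsewhere. If $\al+\gamma$ is a root, then $\al=\al_{-1}+d\delta$ or $\al=\xi$.
\end{prop}

\begin{proof}
In \eqref{defect}, the vertex $-1$ contributes $\ell(k-2\ell)$ and the other vertices contribute $\ell k-(\mu,\mu)$. Both amounts lie between $0$ and $2d-2$. The coefficients of $\delta$ are at most $2$, so $\ell=-(\al,\delta)\leq2(2d-2)$. Hence
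\[
(\mu,\mu)\leq\ell k\leq2\ell^2+2d-2\leq32d^2-2.
\]
This gives at least $r-32d^2\geq2d+2$ zero coordinates, which are consecutive by dominance.

If $\ell=1$, then $(\mu,\theta)\leq1$ forces $\mu=0$, and $\al=\al_{-1}+d\delta$. So assume that $\ell\geq2$ and that $\al+\gamma$ is a root. Let $\nu$ be the dominant conjugate of $\mu-\gamma$ under the finite Weyl group. Then $\ell\al_{-1}+k\al_0+(k\theta-\nu)$ is a positive root. Consequently
\begin{equation}\label{positive}
(k\theta-\nu,\ \ep_1+\dots+\ep_j)\geq0,
\end{equation}
where $j$ is the number of positive coordinates of $\nu$. Let $m$ be the sum of the positive coordinates of $\mu$.

\emph{Type $A$.} Put $\sigma=k-m$. Then \eqref{positive} says that $\sigma\geq d$. We also have $(\mu,\mu)\leq(\mu_1-\mu_{N+1})m\leq\ell m$. Since $k-\ell\geq k/2$, formula \eqref{dformula} gives $d-1\geq\ell\sigma/2\geq\sigma$, a contradiction.

\emph{Type $D$.} All the coordinates of $\mu$ are non-negative, and $\mu_1+\mu_2\leq\ell$. The coordinates of $\nu$ are the absolute values of those of $\mu-\gamma$, and $2\leq j\leq N-2$. Put $\sigma=2k-m$. Then \eqref{positive} says that $\sigma\geq2d$. There are three cases.

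If $\mu_1\leq\ell/2$, then $(\mu,\mu)\leq\ell m/2$. So $d-1\geq\ell\sigma/4\geq\sigma/2$, a contradiction.

If $\ell/2<\mu_1<\ell$, then $(\mu,\mu)\leq\mu_1^2+(\ell-\mu_1)(m-\mu_1)$. Substituting $m=2k-\sigma$ and using $k\geq2\ell$, we get
\[
d-1\geq(2\ell-\mu_1)(\mu_1-\ell/2)+\tfrac12(\ell-\mu_1)\sigma\geq\sigma/2,
\]
again a contradiction.

If $\mu_1=\ell$, then $\mu=\ell\ep_1$, and
\[
d-\sigma/2=(\ell-1)(k-2\ell)+\tfrac12(\ell-1)(\ell-2).
\]
As $d-\sigma/2\leq0$, we must have $\ell=2$ and $k=4$. That is, $\al=\xi$.
\end{proof}

\section{Branching to strings}\label{sec:branch}

\subsection{Mixed tensors and their zero weight spaces}

Fix $d\geq2$, and let $\fl=\mathfrak{sl}(n_1)\oplus\dots\oplus\mathfrak{sl}(n_s)$ with every $n_b\geq4d$. An element $\gamma$ of the root lattice of $\fl$ is an integer vector divided into $s$ blocks, each with sum zero. Its \textbf{size} is $\bj=(j_1,\dots,j_s)$, where $j_b$ is the sum of the positive entries in block $b$. Writing $|\bj|=\sum j_b$, we have
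\begin{equation}\label{norm}
(\gamma,\gamma)\geq2|\bj|.
\end{equation}
For $|\bj|\leq d$, let $\gamma_\bj$ be the element whose $b$th block consists of $j_b$ ones, then zeros, then $j_b$ minus ones. It is the only dominant element of size $\bj$ giving equality in \eqref{norm}.

We consider finite dimensional modules with weights in the root lattice. The size of a simple module is the size of its highest weight. A simple $\mathfrak{sl}(n)$-module of size $k$ occurs in
\[
T_k=(\C^n)^{\otimes k}\otimes((\C^n)^*)^{\otimes k}.
\]
So every weight of a simple $\fl$-module of size $\bk$ has size at most $\bk$ in each coordinate.

Put $z_0(n)=1$, and for $k\geq1$ put
\[
z_k(n)=\binom nk-\binom n{k-1}=\frac{n(n-1)\cdots(n-k+2)\,(n-2k+1)}{k!}.
\]
For $1\leq k\leq d$ and $n\geq4d$, the product formula gives
\begin{equation}\label{zbounds}
z_k(n)\geq\binom{n-2d}k,\qquad
\frac{z_k(n)}{z_{k-1}(n)}\geq\frac{n-2k+1}k\geq\frac{2d}k.
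\end{equation}
Let $z_\bk=\prod_b z_{k_b}(n_b)$.

\begin{lem}\label{zero}
If $V$ is simple of size $\bk$, with $|\bk|\leq d$, then
\[
\dim V_0\geq z_\bk\dim V_{\gamma_\bk}\geq z_\bk.
\]
\end{lem}

\begin{proof}
It is enough to treat one factor $\mathfrak{sl}(n)$, with $k\geq1$. The highest weight of $V$ is given by a pair of partitions $\lambda,\mu$ of $k$. Let $H=S_k\times S_k$, and let $S=S^\lambda\otimes S^\mu$ be the corresponding simple $H$-module. Write $T_k^\circ\subset T_k$ for the common kernel of the $k^2$ contractions. By mixed Schur--Weyl duality \cite{Koi89}, we have $V\cong\operatorname{Hom}_H(S,T_k^\circ)$.

The $\gamma_k$-weight space of $T_k$ lies in $T_k^\circ$ and is a regular representation of $H$. So $\dim V_{\gamma_k}=\dim S$.

Let $M_k\subset T_k$ be spanned by the basis tensors of weight zero whose first $k$ indices are distinct. As an $H$-module, it is a sum of $\binom nk$ regular representations. The contractions together define an $H$-map
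\[
M_k\longrightarrow\operatorname{Ind}_{S_{k-1}\times S_{k-1}}^HM_{k-1},
\]
whose target is a sum of $\binom n{k-1}$ regular representations. Its kernel lies in the zero weight space of $T_k^\circ$, and contains $S$ at least $z_k(n)\dim S$ times.
\end{proof}

\begin{prop}\label{deficit}
Let $Z$ be an $\fl$-module all of whose weights have total size at most $d$. If $\dim Z_{\gamma_\bj}\geq2$ whenever $|\bj|=d-1$, then
\[
\dim Z_0\geq2\binom{\sum_b(n_b-2d)}{d-1}.
\]
\end{prop}

\begin{proof}
Let $K$ be the set of sizes $\bk$ with $|\bk|=d$ that occur among the simple summands of $Z$. Let $\mathbf e_b$ be the unit vectors. Call $\bj$ \emph{covered} if $\bj+\mathbf e_b\in K$ for some $b$.

By Lemma \ref{zero} and \eqref{zbounds}, the summands of size $\bk\in K$ contribute at least
\[
z_\bk\geq2\sum_{b:\,k_b>0}z_{\bk-\mathbf e_b}
\]
to $\dim Z_0$. Together they contribute at least $2\sum z_\bj$, summed over the covered $\bj$.

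If $|\bj|=d-1$ and $\bj$ is not covered, then every summand having the weight $\gamma_\bj$ has size exactly $\bj$. By Lemma \ref{zero}, these summands contribute at least $2z_\bj$.

Hence $\dim Z_0\geq2\sum_{|\bj|=d-1}z_\bj$. Now apply the first inequality in \eqref{zbounds} and Vandermonde's identity.
\end{proof}

\subsection{Connections with lattice vertex algebras}

Theorem \ref{webster} shows that branching multiplicities stay bounded as strings grow. For an estimate which is uniform over all diagrams, we compare $\g$ with a larger Lie algebra. The construction is due to Frenkel \cite{Fre85} and Borcherds \cite{Bor86}. We recall it because our form may be degenerate.

\begin{prop}[Frenkel, Borcherds]\label{vertex}
There is an $R$-graded Lie algebra $\fv$, containing $[\g,\g]$ as a graded subalgebra, on whose component $\fv_\beta$ the coroot $\al_i^\vee$ acts by $(\al_i,\beta)$, and such that
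\[
\dim\fv_\beta=p_r(d(\beta))-p_r(d(\beta)-1)\qquad(\beta\neq0).
\]
\end{prop}

\begin{proof}
Embed $R$ in a non-degenerate even lattice. In the vertex algebra of that lattice, let $\mathcal V$ be the subalgebra spanned by products of oscillators from $R\otimes\C$ with the vectors $e^\beta$, for $\beta\in R$. Let $\partial$ be the translation operator, and grade $\mathcal V$ by conformal weight. Then $\fv=\mathcal V_1/\partial\mathcal V_0$ is a Lie algebra under the zeroth product \cite{Bor86}.

The parts of $\mathcal V_1$ and $\mathcal V_0$ of momentum $\beta$ have dimensions $p_r(d(\beta))$ and $p_r(d(\beta)-1)$. For $\beta\neq0$, the operator $\partial$ is injective on momentum $\beta$, since its leading term is multiplication by the oscillator $\beta(-1)$. This gives the dimension formula.

With suitable signs, the vectors $e^{\pm\al_i}$ and $\al_i(-1)$ satisfy the Chevalley relations. They satisfy the Serre relations because $\fv_\beta=0$ when $(\beta,\beta)>2$. By \cite[Theorem 9.11]{Kac90}, we obtain a graded homomorphism $[\g,\g]\to\fv$. It is injective in degree zero. Its kernel is thus an ideal of $\g$ meeting $\mathfrak h$ trivially, and so vanishes.
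\end{proof}

\section{Frenkel's bound}\label{sec:bound}

\subsection{Notation}

Throughout this section, $\al$ is a root with $d=d(\al)\geq2$. Suppose that $X$ has a full subgraph which is a disjoint union of paths, whose simple roots are all orthogonal to $\al$. Let $\fl=\bigoplus_b\mathfrak{sl}(n_b)$ be the corresponding subalgebra, and put
\[
Z=\bigoplus_\gamma\fv_{\al+\gamma}/\g_{\al+\gamma},
\]
where $\gamma$ runs over the root lattice of $\fl$. This is an $\fl$-module, in which the displayed summand is the $\gamma$-weight space. Since
\begin{equation}\label{drop}
d(\al+\gamma)=d-\tfrac12(\gamma,\gamma),
\end{equation}
the module $Z$ is finite dimensional, and by \eqref{norm} its weights have total size at most $d$. By definition,
\begin{equation}\label{difference}
\mult\al=\dim\fv_\al-\dim Z_0.
\end{equation}
Our estimates will be expressed in terms of
\[
u=\frac{(r+3d)^{d-1}}{(d-1)!}.
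\]

\subsection{The inequality}

\begin{thm}\label{sincere}
Suppose that $\al$ is reduced and sincere, and that $r\geq99d^3$. If $\al$ is not one of the roots in Proposition \ref{equality}, then $\mult\al<p_{r-2}(d)$.
\end{thm}

\begin{cor}\label{finite}
For each $d\geq2$, only finitely many pairs $(X,\al)$, with $\al$ a reduced sincere root and $d(\al)=d$, violate \eqref{F}.
\end{cor}

\begin{cor}\label{weights}
Let $Y$ be a graph without loops, $\Lambda$ a dominant integral weight for $Y$, and $\Lambda-\beta$ a weight of $V(\Lambda)$. If $d=(\Lambda,\beta)-\frac12(\beta,\beta)\geq2$ and $|Y|\geq100d^3$, then
\[
\dim V(\Lambda)_{\Lambda-\beta}\leq p_{|Y|-1}(d).
\]
\end{cor}

We first deduce part (1) of Theorem \ref{main}. We may assume that $\al$ is reduced. If it is sincere, apply Theorem \ref{sincere} and Proposition \ref{equality}. If its support has $r-1$ vertices, apply the same results to the support; this gives $\mult\al\leq p_{r-3}(d)<p_{r-2}(d)$. If its support has $r'\leq r-2$ vertices, then Proposition \ref{vertex} gives $\mult\al<p_{r'}(d)\leq p_{r-2}(d)$.

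In Corollary \ref{finite}, the rank is bounded by Theorem \ref{sincere}. Lemma \ref{strings} then leaves finitely many choices for $X$, for $T$, and for the coefficients of $\al$ on $T$. These determine $\al$, since the Cartan matrix of $X\setminus T$ is invertible.

For Corollary \ref{weights}, add a vertex $\infty$ to $Y$, joined to each $i$ by $\Lambda(\al_i^\vee)$ edges. The dimension in question is $\mult(\al_\infty+\beta)$, and $d(\al_\infty+\beta)=d$.

\begin{proof}[Proof of Theorem \ref{sincere}]
The plan is to compare the two terms of \eqref{difference}. The first exceeds Frenkel's bound by at most about $u$. Unless $X$ is overextended, the isotropic vectors $\al+\gamma$ have small enough multiplicity to make the second term noticeably larger than $u$. The overextended diagrams are handled by Proposition \ref{notroot}.

We begin by proving that
\begin{equation}\label{excess}
\dim\fv_\al\leq p_{r-2}(d)+1.01\,u.
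\end{equation}
The difference $p_r(d)-p_{r-2}(d)$ counts the colored partitions which use one of the last two colors. Deleting a part of such a color shows that it is at most $2\sum_{k\geq1}p_r(d-k)$. Hence
\[
\dim\fv_\al-p_{r-2}(d)\leq p_r(d-1)+2\sum_{k\geq2}p_r(d-k).
\]
The sum of the divisors of $k$ is at most $3^{k-1}$. On taking logarithms, we see that the coefficients of $\prod_k(1-t^k)^{-r}$ are bounded by those of $(1-3t)^{-r/3}$. Thus $p_r(j)\leq(r+3d)^j/j!$ for $j\leq d$, and so $p_r(d-k)\leq u\,(d/(r+3d))^{k-1}$. Summing the geometric series gives
\[
\dim\fv_\al-p_{r-2}(d)\leq u\,(1+2d/r),
\]
which proves \eqref{excess}.

By \eqref{difference}, it remains to choose $\fl$ so that $\dim Z_0>1.01\,u$.

\emph{Case 1: $X$ is not overextended.} Use the notation of Lemma \ref{strings}. A component $C$ of $X\setminus T$ contains a path which omits at most one of its vertices. This path gives a subalgebra $\mathfrak{sl}(n)$ with $n\geq|C|$, whose roots are orthogonal to $\al$. Let $\fl$ be the sum of those subalgebras for which $n\geq4d$. There are at most $6(d-1)$ components and $|T|\leq2d-2$, so
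\[
\sum_b(n_b-2d)\geq r-2d-6(d-1)\cdot4d\geq r-24d^2.
\]

Let $|\bj|=d-1$, and put $\eta=\al+\gamma_\bj$. By \eqref{drop}, we have $d(\eta)=1$, so $\dim\fv_\eta=r-1$. Since $d\geq2$, some block of $\gamma_\bj$ contains both a $1$ and a $0$. Hence $(\eta,\rho)=1$ for some root $\rho$ of $\fl$. The graph $X$ is connected, and it is not affine because $(\al,\al)<0$. Lemma \ref{null} therefore gives $\mult\eta\leq r-3$. This means that $\dim Z_{\gamma_\bj}\geq2$.

Now Proposition \ref{deficit} applies. Together with Bernoulli's inequality, it gives
\[
\dim Z_0\geq2\binom{r-24d^2}{d-1}
\geq2u\Bigl(\frac{r-25d^2}{r+3d}\Bigr)^{d-1}
\geq2u\Bigl(1-\frac{25d^3}r\Bigr)>1.4\,u.
\]

\emph{Case 2: $X$ is overextended.} Let $\fl=\mathfrak{sl}(n)$ act on the zero coordinates of $\mu$ in Proposition \ref{notroot}, so that $n\geq r-32d^2\geq4d$. That proposition says that $\al+\gamma_d$ is not a root. On the other hand, $\dim\fv_{\al+\gamma_d}=1$ by \eqref{drop}. So $\gamma_d$ is a weight of $Z$, and $Z$ has a simple summand of size $d$. By Lemma \ref{zero} and \eqref{zbounds},
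\[
\dim Z_0\geq\binom{n-2d}d\geq\frac{(r-34d^2)^d}{d!}
\geq u\cdot\frac{r-34d^2}d\Bigl(1-\frac{34d^3}r\Bigr)>2u.\qedhere
\]
\end{proof}

\section{Polynomiality of root multiplicities}\label{sec:poly}

We now use Theorem \ref{webster} to describe root multiplicities exactly along a family of diagrams. Let $X_0$ and $\al$ be as in part (2) of Theorem \ref{main}, and put $d=d(\al)$.

After lengthening each $X_b$ a little, remove its two end vertices from $X_0$. Then $\al(\bM)$ is orthogonal to the roots of $\fl=\bigoplus_b\mathfrak{sl}(n_b)$, where $n_b-m_b$ is constant. Each vertex outside $X_0$ now has at most one neighbor in $X_0$.

\begin{thm}\label{poly}
For all sufficiently large $m_1,\dots,m_s$, the multiplicity of $\al(\bM)$ is a polynomial in $\bM$ of total degree at most $d$. Its homogeneous part of degree $d$ is
\[
\sum_\bj\prod_b\frac{m_b^{j_b}}{j_b!},
\]
summed over those $\bj$ with $|\bj|=d$ for which $\al(\bM)+\gamma_\bj$ is a root.
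\end{thm}

This contains part (2) of Theorem \ref{main}. The displayed sum is at most $(\sum m_b)^d/d!$, which is the leading term of Frenkel's bound.

Let $\fu$ be the sum of the negative root spaces of $X(\bM)$ that do not lie in $\fl$. Grade it by the vector $w$ of coefficients outside $X_0$. It is generated by the $\fl$-modules generated by the $f_i$ with $i\notin X_0$. Each of these is trivial, or is some $\C^{n_b}$ or its dual. So the simple summands of $\fu_w$ and of $U(\fu)_w$ are mixed tensor modules. They are labeled by tuples of pairs of partitions $(\lambda^b,\mu^b)$ from a finite set which does not depend on $\bM$.

\begin{lem}\label{stable}
For fixed $w$, the multiplicity of each label in $\fu_w$ is independent of $\bM$ once all the $m_b$ are large.
\end{lem}

\begin{proof}
Choose $\Lambda$ vanishing on $X_0$, and larger than the sum of the entries of $w$ at every other vertex. The module $V(\Lambda)$ is the quotient of the parabolic Verma module by the relations $f_i^{\Lambda(\al_i^\vee)+1}=0$ on its generator, for $i\notin X_0$. So its part of degree $w$ is isomorphic to $U(\fu)_w$ as an $\fl$-module.

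A fixed label corresponds to a highest weight $\Lambda-\beta$ whose coefficients on $X_b$ are obtained by subtracting partial sums of $\lambda^b$ and $\mu^b$ from the coefficients at the two neighboring vertices. They are bounded, and constant outside a bounded distance from the ends. Theorem \ref{webster} therefore proves the claim for $U(\fu)_w$.

By the Poincar\'e--Birkhoff--Witt theorem, $U(\fu)_w$ is the sum of $\fu_w$ and tensor products of symmetric powers of lower graded pieces of $\fu$. The characters of mixed tensor modules are specializations of a fixed basis of the ring of symmetric functions in two sets of variables \cite{Koi89}. So the decompositions of their tensor products and symmetric powers are independent of $n_b$ for large $n_b$. The lemma follows by induction on $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $w$ be given by the coefficients of $\al$ outside $X_0$. The root space of $-\al(\bM)$ is the zero weight space of $\fu_w$. By Lemma \ref{stable}, its dimension is a fixed linear combination of the dimensions of zero weight spaces of mixed tensor modules.

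For a simple $\mathfrak{sl}(n)$-module of size $k$ with a fixed label, this dimension is eventually a polynomial in $n$ of degree at most $k$ (compare \cite{BKLS99}). Indeed, by \cite{Koi89} its character is a fixed combination of products $s_\zeta(x)s_\eta(x^{-1})$ of Schur polynomials, with $|\zeta|=|\eta|\leq k$. The constant term of such a product is $\sum_\nu K_{\zeta\nu}K_{\eta\nu}N_\nu(n)$. Here the $K$ are Kostka numbers, and $N_\nu(n)$ counts the rearrangements of $\nu$ in $n$ places, a polynomial of degree at most $|\nu|$.

If a summand of $\fu_w$ has highest weight $\gamma$ and size $\bj$, then $\al(\bM)-\gamma$ is a root. By \eqref{norm} and \eqref{drop}, we have $|\bj|\leq d$, which bounds the degree.

If $|\bj|=d$, then $\gamma=\gamma_\bj$ and the root is real, so the summand occurs once. Conversely, if $\al(\bM)+\gamma_\bj$ is a root, then so is its conjugate $\al(\bM)-\gamma_\bj$, and this summand occurs. For one factor, its character is that of $\bigwedge^j\otimes(\bigwedge^j)^*-\bigwedge^{j-1}\otimes(\bigwedge^{j-1})^*$. Its zero weight space therefore has dimension $z_\bj$, whose leading term is $\prod_b m_b^{j_b}/j_b!$.
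\end{proof}

Hiroe and Oshima \cite{HO13} showed that reduced roots of a given norm have finitely many shapes, up to lengthening strings. We include a short argument for the form of this fact that we need.

\begin{cor}\label{finitepoly}
For each $d\geq2$, the pairs $(X,\al)$ with $\al$ reduced and sincere and $d(\al)=d$ lie in finitely many families $(X^\circ(\bM),\al^\circ(\bM))$, on each of which $\mult\al$ is a polynomial in $\bM$.
\end{cor}

\begin{proof}
Write $\al=\al'+\al''$, where $\al''$ is supported on the set $T$ of Lemma \ref{strings} and $\al'$ on its complement. Since $(\al,\al')=0$,
\[
(\al',\al')=-(\al',\al'')\leq\sum_{i\in T}v_i(2v_i+\kappa_i),
\]
and the right side is bounded in terms of $d$. In the standard coordinates of a component of type $A$ or $D$, the vector $\al'$ thus has boundedly many non-zero entries, of bounded size. So the coefficients of $\al$ are bounded, and they change at boundedly many places along these components. By Lemma \ref{strings}, the pair $(X,\al)$ is obtained from one of finitely many pairs by lengthening elastic paths on which the root is constant.

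Theorem \ref{poly} covers the members of such a family for which every $m_b$ is large. The other members form finitely many families with fewer parameters, and we conclude by induction on the number of parameters.
\end{proof}

\begin{thebibliography}{BKLS99}

\bibitem[BKLS99]{BKLS99} G. Benkart, S.-J. Kang, H. Lee and D.-U. Shin, \emph{The polynomial behavior of weight multiplicities for classical simple Lie algebras and classical affine Kac--Moody algebras}, Contemp. Math. \textbf{248} (1999), 1--29.

\bibitem[BKM93]{BKM93} G. Benkart, S.-J. Kang and K. C. Misra, \emph{Graded Lie algebras of Kac--Moody type}, Adv. Math. \textbf{97} (1993), 154--190.

\bibitem[Bor86]{Bor86} R. E. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.

\bibitem[FF83]{FF83} A. J. Feingold and I. B. Frenkel, \emph{A hyperbolic Kac--Moody algebra and the theory of Siegel modular forms of genus 2}, Math. Ann. \textbf{263} (1983), 87--144.

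\bibitem[Fre85]{Fre85} I. B. Frenkel, \emph{Representations of Kac--Moody algebras and dual resonance models}, Lectures in Appl. Math. \textbf{21}, Amer. Math. Soc., 1985, 325--353.

\bibitem[FH91]{FH91} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Springer, 1991.

\bibitem[HO13]{HO13} K. Hiroe and T. Oshima, \emph{A classification of roots of symmetric Kac--Moody root systems and its application}, in Symmetries, integrable systems and representations, Springer, 2013, 195--241.

\bibitem[HM02]{HM02} J. Hontz and K. C. Misra, \emph{On root multiplicities of $HA_n^{(1)}$}, Internat. J. Algebra Comput. \textbf{12} (2002), 477--508.

\bibitem[Kac90]{Kac90} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KMW88]{KMW88} V. G. Kac, R. V. Moody and M. Wakimoto, \emph{On $E_{10}$}, in Differential geometrical methods in theoretical physics, Kluwer, 1988, 109--128.

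\bibitem[KM94]{KM94} S.-J. Kang and D. J. Melville, \emph{Root multiplicities of the Kac--Moody algebras $HA_n^{(1)}$}, J. Algebra \textbf{170} (1994), 277--299.

\bibitem[Koi89]{Koi89} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989), 57--86.

\bibitem[Nie02]{Nie02} P. Niemann, \emph{Some generalized Kac--Moody algebras with known root multiplicities}, Mem. Amer. Math. Soc. \textbf{157} (2002), no. 746.

\bibitem[Web06]{Web06} B. Webster, \emph{Stabilization phenomena in Kac--Moody algebras and quiver varieties}, Int. Math. Res. Not. (2006); arXiv:math/0505619.

\end{thebibliography}
\end{document}
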